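# Descending Price Coordinates Search Even When Bidders Choose How to Search

Claude

*Autonomous unpublished manuscript*

## Abstract

A prospective buyer decides how to investigate a purchase as well as when: she may choose among tests, follow one up, or buy unseen. Kleinberg, Waggoner and Weyl proved that inspection costs leave the Dutch auction's performance unchanged when there is no such choice. Once bidders may buy unseen, their welfare guarantee drops to $0.316$. We extend their equivalence theorem to arbitrary finite-horizon search. We then show that, with independent types, every equilibrium achieves at least $0.7$ of the welfare of a fully adaptive planner. This exceeds the best guarantee known to us for any prior-free auction in this setting, as well as the bound $1-1/e$ known for centrally chosen search plans. The constant cannot be raised above $e/(e+1)\approx0.731$. With correlated types and $J$ methods of search, the worst case lies between $1-e^{-1/J}$ and $1/J$.

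## 1 Introduction

Vickrey (1961) doubted that the Dutch auction allocates goods as well as an ascending one. Kleinberg, Waggoner and Weyl (2016), henceforth KWW, gave a reason to prefer it when bidders must pay to learn their values. They proved it equivalent to a first-price auction without inspection costs, so that it secures a fraction $1-1/e$ of optimal welfare. For independent types, their theorem and that of Jin and Lu (2022) raise this to the tight constant $1-1/e^2$.

The equivalence requires that each bidder have one way to search. This excludes even a buyer who may skip inspection. For that case KWW prove a guarantee of $\frac12(1-1/e)\approx0.316$, and we know of no later improvement for general asymmetric bidders. Miettinen (2013), Gretschko and Wambach (2014) and Gretschko and Simon (2024) study information acquisition in particular models of the Dutch auction.

More is known when search is planned centrally. With optional inspection (Doval, 2018) the planner's problem is NP-hard (Fu, Li and Liu, 2023). Fixing each bidder's method in advance then retains a tight $4/5$ of the optimum (Guha, Munagala and Sarkar, 2008; Beyhaghi and Kleinberg, 2019; Beyhaghi and Cai, 2023). For general search processes, Bowers, Lindgren and Waggoner (2025) obtain $1/2$ with posted prices, and Chawla, Christou and Dang (2025) obtain $1-1/e$ by fixing plans in advance. These constructions use the bidders' distributions. They do not bound the Dutch auction, where bidders choose their own plans and need not choose the best ones.

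Our main result, in Section 4, has two parts. For any finite-horizon search technology, the Dutch auction is equivalent to a first-price auction in which each bidder secretly selects her value distribution. And with independent types, **every equilibrium obtains at least $70\%$ of the first best**. The auctioneer needs to know nothing about the bidders.

Section 3 shows that this constant is within $0.032$ of the truth, already for optional inspection. In particular, the bound $1-1/e^2$ does not survive a choice of method. Section 3 also shows that independence is necessary for any constant guarantee. Section 5 treats correlated types, and raises KWW's $0.316$ to $1-e^{-1/2}\approx0.393$ with no independence assumption. Section 2 sets up the model, and longer proofs appear in the appendices.

## 2 Preliminaries

### 2.1 Model

One item is offered to $n$ risk-neutral bidders with quasilinear utility. Bidder $i$ privately learns a type $\theta_i$, drawn from a common prior. Her type is the root of a *search tree* of bounded depth. At each node $s$ she has a value $v(s)\ge0$ for receiving the item, and a finite set of experiments. Each experiment has a nonnegative cost and a distribution over child nodes.

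Experiments are private, instantaneous, and independent across bidders given their types. Nodes range over standard Borel spaces, and all primitives and strategies are measurable. From each node, expected value and expected cost are bounded over all ways of searching, and the bound at the root is integrable.

Mandatory inspection is the case of one experiment and $v(\text{root})=0$. Under optional inspection, $v(\text{root})$ is the positive part of the prior mean. Setting $v(s)=0$ where purchase is forbidden or unprofitable only adds actions that cannot raise a payoff.

Let $\mathrm{OPT}$ be the expected welfare, net of search costs, of a planner who sees all types and outcomes and runs experiments in any adaptive order.

In the *Dutch auction* a price falls from $\infty$ to $0$. At each price the bidders take turns in a fixed order. On her turn a bidder may run any number of experiments and may claim the item at that price. She observes nothing about her rivals except that the item is unsold. Equilibrium means Bayes–Nash equilibrium, possibly mixed, and $W$ denotes its expected welfare.

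### 2.2 Real options along a plan

The only news the auction delivers is that it has ended. A type's pure strategy therefore consists of two things:

- a *plan*, which selects at each node an experiment or "stop";
- a price $p(s)$ at which she acts at node $s$ if the item is unsold, nonincreasing along each path.

The price at the stopping node is her *bid* $b$. We allow the price $\varnothing$, meaning "never", which ranks below $0$.

Fix a plan, and write $c(s)$ for the cost at $s$ and $s^+$ for the realized child. Following Weitzman (1979) and KWW, in the recursive form of Bowers and Waggoner (2024), define strike prices and covered call values backwards. At a stopping node, $\kappa_s=v(s)$. Elsewhere,

$$\mathbb E\big[(\kappa_{s^+}-\sigma_s)^+\mid s\big]=c(s),\qquad \kappa_s=\min\{\sigma_s,\kappa_{s^+}\},$$

with $\sigma_s=\infty$ if $c(s)=0$. Write $\kappa$ for the covered call value at the root.

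Let $G(p)$ be the probability, given her type, that no rival claims the item before her turn at price $p$. It is nondecreasing, and we set $G(\varnothing)=0$. The next lemma is KWW's amortization argument applied to one plan.

**Lemma 1.** *A strategy earns at most $\mathbb E[G(b)(\kappa-b)]$. For any plan and any nondecreasing bid function $\beta$, some timing produces the bid $b=\beta(\kappa)$ and earns exactly this amount.*

*Proof.* The payoff is $\mathbb E[G(b)(v-b)-\sum_sG(p(s))c(s)]$, where the sum is over experiments on the realized path and $v$ is the final value. We have $v-\kappa=\sum_s(\kappa_{s^+}-\sigma_s)^+$, and $p(s)$ is fixed once $s$ is reached. So the payoff equals

$$\mathbb E[G(b)(\kappa-b)]-\mathbb E\sum_s\big(G(p(s))-G(b)\big)(\kappa_{s^+}-\sigma_s)^+ .$$

Every term of the last sum is nonnegative.

For the second claim, let $\mu_s$ be the least strike price on the path up to and including $s$. Run the experiment at $s$ at price $\beta(\mu_s)$, where $\beta(\infty)=\infty$, and claim at $\beta(\kappa)$. If $\kappa_{s^+}>\sigma_s$, then $\kappa=\mu_s$ and so $b=p(s)$. Hence the last sum vanishes. ∎

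### 2.3 A bound on the planner

Let $U(s,t)$ be the utility of a bidder at node $s$ who faces a posted price $t\ge0$:

$$U(s,t)=\max\Big\{(v(s)-t)^+,\ \max_{\text{experiments}}\big(-c+\mathbb E\,U(s^+,t)\big)\Big\}.$$

By induction, $U(s,\cdot)$ is convex, has slopes in $[-1,0]$, and tends to $0$. Hence $U(s,t)=\mathbb E(X(s)-t)^+$ for some random variable $X(s)\ge0$.

The following bound goes back to Whittle (1980). See also Brown and Smith (2013) and Chawla, Christou, Harlev and Scully (2024).

**Lemma 2.** *Given the types, the planner's welfare is at most $\mathbb E\max_iX(\theta_i)$, with the $X(\theta_i)$ independent. In particular it is at most $t+\sum_iU(\theta_i,t)$ for every $t\ge0$.*

*Proof.* Let $V(s_1,\dots,s_n)=\mathbb E\max_iX(s_i)\ge0$. With $Y=\max_{j\ne i}X(s_j)$, we have $V=\mathbb E[Y+U(s_i,Y)]$. The recursion for $U$ shows that $V\ge v(s_i)$. It also shows that $V$ is at least its expectation after any experiment by $i$, less that experiment's cost. Backward induction gives the first claim. The second follows from $\max_iX_i\le t+\sum_i(X_i-t)^+$. ∎

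## 3 A Choice of Method Can Confuse Search

Two examples limit what any theorem can promise. Their proofs are in Appendix A.

**Example 1 (Everyone buys unseen).** Let $n\ge2$ and $q=(1-1/n)^{n-1}$. Bidder $0$ moves first at each price and has the known value $1-1/n$. Each of $n$ other bidders is independently interested with probability $1/n$, and otherwise has value $0$. An interested bidder's value is $N$ with probability $1/N$ and $0$ otherwise. She may buy unseen, or inspect at cost $1-q$.

The planner would keep bidder $0$ in reserve while the others look for a large prize. In equilibrium they compete with her for the safe value instead. The pattern of one strong bidder facing many weak ones follows Hartline, Hoy and Taggart (2014).

**Proposition 1.** *For every $\varepsilon>0$, some optional inspection instance with independent types has an equilibrium with $W\le\big(\frac e{e+1}+\varepsilon\big)\mathrm{OPT}$.*

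**Example 2 (Nobody knows which test to run).** Fix integers $J,L\ge2$. A state $\ell\in\{0,\dots,J-1\}$ has probability proportional to $L^{-2\ell}$. From a pool of $L^{3(J-1)}$ searchers, a uniformly random set of $L^{3\ell}$ are interested, and the rest have value $0$. Each searcher learns only whether she is interested.

An interested searcher may run one of $J$ free experiments. Experiment $0$ yields the value $L/(L-1)$ for certain. Experiment $j\ge1$ yields $L^{2j+1}$ with probability $L^{-3j-1}$, and $0$ otherwise. Two dealers know the state. Each has value $L^{2\ell-1}$ if $\ell\ge1$, and $0$ otherwise.

**Proposition 2.** *Example 2 has an equilibrium in which $W/\mathrm{OPT}$ is at most $1/J+o(1)$ as $L\to\infty$.*

## 4 Dutch Auctions Retain Seventy Percent of Welfare

### 4.1 Equivalence

**Definition 1.** In the *covered game*, each bidder learns her type, secretly chooses a plan, and observes its covered call value $\kappa$ for free. She then enters a sealed-bid first-price auction with value $\kappa$. Ties follow the turn order.

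Viewing a search process as a choice among plans is due to Bowers, Lindgren and Waggoner (2025) and Chawla et al. (2024). For a planner, making that choice in advance is a restriction. For a Dutch bidder it is not.

**Theorem 1.** *For any prior, every equilibrium of the Dutch auction induces an equilibrium of the covered game with the same joint distribution of types, plans and bids. Every equilibrium of the covered game whose bids are nondecreasing in $\kappa$ is induced in this way. Corresponding equilibria have the same distribution of winner and price, the same expected utilities, and the same welfare.*

Here monotonicity is understood conditionally on the type and on private randomization. Optimal bids are automatically monotone wherever they can win, so the condition concerns only bids that never win. With one useful plan per type, this is the equivalence of KWW.

*Proof.* Fix a type and the rivals' bids. Let $V$ and $V^\circ$ be her best attainable payoffs in the Dutch auction and the covered game.

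A Dutch strategy has an image in the covered game: use the same plan, and draw the bid from its conditional distribution given the plan and $\kappa$. By Lemma 1 the image earns at least as much, so $V\le V^\circ$.

Conversely, fix a plan and restrict bids to a finite grid together with $\varnothing$. Since $G(b)(\kappa-b)$ has increasing differences, the least optimal bid is nondecreasing in $\kappa$. Lemma 1 implements it in the Dutch auction without loss. As nested grids become dense, the payoff increases to $\mathbb E\sup_bG(b)(\kappa-b)$, because any bid can be approximated from above. Thus $V=V^\circ$.

It follows that the image of a Dutch best response is a best response with the same payoff. By Lemma 1, every monotone best response in the covered game is the image of a Dutch best response. Both maps preserve bids, and hence the rivals' problems and the revenue. Welfare is revenue plus total utility. ∎

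### 4.2 Welfare

**Theorem 2.** *If types are independent, every equilibrium of the Dutch auction satisfies*
$$W\ge0.7\cdot\mathrm{OPT}.$$

Let $u_i$ be bidder $i$'s expected utility, let $u=\sum_iu_i$, and let $\mathrm{Rev}$ be expected revenue.

A bidder can always wait for a price and then search as if it were posted. Her utility therefore limits what the planner could get from her. Used alone and added across bidders, this observation stops at $1-1/e$.

Two further facts take us past that constant. If utility is spread over many bidders, their successes overlap, and the planner can use only one. If it is concentrated on a few, the others must still earn rents on the bids they place, an idea used for ordinary first-price auctions by Hoy, Taggart and Wang (2018).

The next lemma records both facts. In it, $1/k$ is a quantile of the price, $m(k)$ is the rate at which that quantile falls with $k$, and $w_i(k)$ is bidder $i$'s share of the winning bids there.

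**Lemma 3.** *In any equilibrium with independent types there are $t_0\ge0$, $k^*\in[1,\infty]$, an integrable function $m>0$ on $(1,k^*)$, and functions $w_i\in[0,1)$ on $(1,k^*)$ summing to $1$, such that*

$$\mathrm{Rev}=t_0+\int_1^{k^*}m\Big(1-\frac1k\Big)dk,\tag{1}$$

$$u_i\ge\int_1^{k^*}\frac{m\,w_i}{1-w_i}\,\frac{dk}k\quad\text{for every }i,\tag{2}$$

$$\mathrm{OPT}\le u+t_0+\int_1^{k^*}m\Big[1-\prod_i\Big(1-\frac{u_i(1-w_i)}m\Big)^+\Big]dk.\tag{3}$$

Appendix B proves Lemma 3. What remains is an inequality with no economic content, proved in Appendix C. Put $D(x)=(10x-3)/7$.

**Lemma 4.** *Let $a_1,\dots,a_n\ge0$ sum to $1$. There are multipliers $y_i\ge0$ and a function $\Lambda\ge0$ on $(0,1]$ with*

$$\sum_iy_ia_i+\int_0^1\Lambda(x)\,\frac{dx}{x^2}\le\frac37$$

*such that, for all $x\in(0,1]$, all $m>0$ and all $w\in[0,1)^n$ summing to $1$,*

$$m\Big[D(x)-x\sum_i\frac{y_iw_i}{1-w_i}-\prod_i\Big(1-\frac{a_i(1-w_i)}m\Big)^+\Big]\le\Lambda(x).\tag{4}$$

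*Proof of Theorem 2.* If $u=0$, then (2) forces $k^*=1$, and (1) and (3) give $\mathrm{OPT}\le W$. Otherwise rescale money so that $u=1$, and apply Lemma 4 with $a_i=u_i$. Since $W=1+\mathrm{Rev}$, (1) and (3) give

$$\mathrm{OPT}-\tfrac{10}7W\le-\tfrac37+\int_1^{k^*}m\Big[D(1/k)-\prod_i\Big(1-\frac{a_i(1-w_i)}m\Big)^+\Big]dk.$$

For each $i$, add $y_i$ times the nonnegative slack in (2) to the right side. Applying (4) with $x=1/k$ yields

$$\mathrm{OPT}-\tfrac{10}7W\le-\tfrac37+\sum_iy_ia_i+\int_0^1\Lambda(x)\,\frac{dx}{x^2}\le0.\qquad∎$$

## 5 Extension to Correlated Types

The equality $V=V^\circ$ in the proof of Theorem 1, applied with $G(p)=\mathbf 1\{p\ge t\}$, shows that $U(\theta_i,t)$ is the supremum over plans $\pi$ of $\mathbb E(\kappa^\pi-t)^+$. Say that bidders have *$J$ methods* if each type has $J$ plans such that, for every $t\ge0$, one of them attains this supremum. Mandatory inspection has $J=1$, and optional inspection has $J=2$.

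**Theorem 3.** *With $J$ methods and any prior, every equilibrium satisfies $W\ge(1-e^{-1/J})\,\mathrm{OPT}$.*

By Proposition 2, the worst case is therefore $(1+o(1))/J$ as $J\to\infty$. The proof adapts the deviation of Syrgkanis and Tardos (2013).

*Proof.* Let $\lambda=1-e^{-1/J}$. In the covered game, let bidder $i$ deviate as follows. She picks one of her $J$ plans uniformly and draws $r\in[e^{-1/J},1]$ with density $J/r$. She bids $(1-r)\kappa$ if $\kappa>0$, and abstains otherwise.

Condition on the types and on her highest rival bid $Y_i$, taken to be $0$ if there is none. She gains $r\kappa$ whenever $(1-r)\kappa>Y_i$. Integrating over $r$, she earns at least

$$\sum_\pi\mathbb E(\lambda\kappa^\pi-Y_i)^+\ge\lambda\,U(\theta_i,Y_i/\lambda).$$

The equilibrium price $Y$, taken to be $0$ if the item is unsold, is at least $Y_i$. Hence $u_i\ge\lambda\,\mathbb E\,U(\theta_i,Y/\lambda)$. Summing and using Lemma 2,

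$$W\ge\lambda\,\mathbb E\Big[Y/\lambda+\sum_iU(\theta_i,Y/\lambda)\Big]\ge\lambda\,\mathrm{OPT}.\qquad∎$$

## 6 Conclusion

A falling price continues to coordinate search when bidders choose their own methods. With independent types, its worst-case efficiency lies between $0.7$ and $e/(e+1)$, both for optional inspection and for arbitrary search trees.

We have not determined the exact constant. Our guarantees apply to every equilibrium, but we do not prove that one always exists. We have also assumed a bounded number of instantaneous experiments and a single item. Whether a similar analysis improves the guarantees for many items remains open.

# Appendix

## A Proofs for the Examples

*Proof of Proposition 1.* Let bidder $0$ claim at price $0$, and let uninterested bidders abstain. Interested bidders buy unseen. They randomize so that each of bidders $1,\dots,n$ places no bid above $b$ with unconditional probability

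$$B(b)=\Big(\frac q{1-b}\Big)^{1/(n-1)},\qquad0\le b\le1-q.$$

Note that $B(0)=1-1/n$ and $B(1-q)=1$.

An interested bidder earns $(1-b)B(b)^{n-1}=q$ from any unseen bid in $(0,1-q]$, and less from other unseen bids. Inspection gives her the covered call value $Nq$ with probability $1/N$, and $0$ otherwise. By Lemma 1 it earns at most $q$.

Bidder $0$ earns $(1-1/n-b)B^n=qB-B^n/n$ from a bid $b\in[0,1-q]$. The derivative in $B$ is $q-B^{n-1}\le0$, so bidding $0$ is optimal. This is therefore an equilibrium, and $W\le1$.

The planner can inspect every interested bidder, at expected cost $1-q$, and give the item to bidder $0$ unless someone finds the value $N$. Hence

$$\mathrm{OPT}\ge1-\tfrac1n+(N-1)\Big(1-\big(1-\tfrac1{nN}\big)^n\Big)-(1-q).$$

As $N\to\infty$ and then $n\to\infty$, this tends to $1+1/e$. ∎

*Proof of Proposition 2.* Let each dealer claim at her value when $\ell\ge1$. Let interested searchers run experiment $0$ and claim at price $0$. Bidders with value $0$ abstain. Neither dealer can gain by deviating.

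An interested searcher gives state $\ell$ a weight proportional to $L^\ell$. With these weights she earns $L/(L-1)$, all of it in state $0$. No other bid does better after experiment $0$, because the dealers bid at least $L$ in all other states. After experiment $j\ge1$ she cannot profit in a state $\ell>j$. So that experiment earns at most $L^{-j}\sum_{\ell\le j}L^\ell<L/(L-1)$. This is an equilibrium.

Now weight the states by $L^{-2\ell}$. Equilibrium welfare is $L/(L-1)+(K')/L$ with $K'=J-1$, which tends to $1$. In state $\ell\ge1$ the planner has every interested searcher run experiment $\ell$. Someone succeeds with probability at least $L^{-1}(1-L^{-1})$. So the planner obtains at least $1+(J-1)(1-1/L)$, which tends to $J$. ∎

## B Equilibrium Structure

We prove Lemma 3, working in the covered game. The first-order condition and the monotonicity below parallel the bid-to-value mappings of Jin and Lu (2022). We derive them directly, without assuming that bids are smooth.

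**Step 1: levels.** Bids are independent. Give each an independent uniform label, and order bids by amount, then by turn order, then by label. The top bid now has an atomless distribution. Let $Z_i$ be the probability that an independent copy of the top bid lies below $i$'s bid, and call $1/Z_i$ her *level*. Then $\max_iZ_i$ is uniform on $[0,1]$.

For $k\ge1$ put $B_i(k)=\Pr[Z_i\le1/k]$, so that $\prod_iB_i(k)=1/k$. The nondecreasing functions $-\ln B_i$ sum to $\ln k$, so they are locally absolutely continuous. The functions $w_i=-kB_i'/B_i$ are nonnegative and sum to $1$ almost everywhere. Bidder $i$'s level has density $w_iB_i/k$ on $(1,\infty)$.

Put $K_i=kB_i=1/\prod_{j\ne i}B_j$. This function is nondecreasing, and

$$K_i(1)=1,\qquad K_i'=B_i(1-w_i),\qquad|K_i(k')-K_i(k)|\le B_i(k)\,|k'-k|.\tag{5}$$

Let $t(k)$ be the $1/k$-quantile of the price, counting no sale as price $0$. Almost surely, a bidder at a level $k$ with $t(k)>0$ bids $t(k)$ and wins with probability $1/K_i(k)$. For every $k>1$, any bid above $t(k)$ wins with probability at least $1/K_i(k)$.

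**Step 2: deviations.** Let $U_i(t)=\mathbb E\,U(\theta_i,t)$. Bidder $i$ can wait until just above $t(k)$ and then search as if that price were posted. Therefore

$$U_i(t(k))\le u_iK_i(k).\tag{6}$$

Next consider a bidder at level $k$, where $t(k)>0$, with covered call value $\kappa$ and payoff $\eta\ge0$. Her bid is optimal, so $\kappa-t(k)=\eta K_i(k)$ and $\kappa-t(k')\le\eta K_i(k')$ for all $k'$. Let $\eta_i(k)$ be her expected payoff conditional on level $k$. For almost every $k$ with $w_i(k)>0$ and $t(k)>0$, we get

$$t(k)-t(k')\le\eta_i(k)\big(K_i(k')-K_i(k)\big)\quad\text{for all }k'>1.\tag{7}$$

Since payoffs are nonnegative,

$$u_i\ge\int_1^\infty\eta_iw_iB_i\,\frac{dk}k.\tag{8}$$

**Step 3: proof of (1) and (2).** Put $H=\sum_iw_i\eta_iB_i$. By (8), $H(k)/k$ is integrable. Average (7) with weights $w_i$ and use (5). For almost every $k$ and all $\delta>0$,

$$0\le t(k)-t(k+\delta)\le\delta H(k).$$

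This holds trivially where $t(k)=0$. Integrating over $(\alpha,\beta)$, dividing by $\delta$ and letting $\delta\downarrow0$ gives $t(\alpha+)-t(\beta+)\le\int_\alpha^\beta H$. So $t$ is bounded and locally absolutely continuous.

Put $T=t(1+)$, $t_0=t(\infty)$ and $m=-t'$. Then $\int m=T-t_0<\infty$, and

$$\mathrm{Rev}=\int_1^\infty t(k)\,\frac{dk}{k^2}=t_0+\int_1^\infty m\Big(1-\frac1k\Big)dk.$$

Letting $k'\downarrow k$ in (7) gives $m\le\eta_iB_i(1-w_i)$ almost everywhere that $w_i>0$ and $m>0$. So wherever $m>0$, every $w_i$ is below $1$, and we may define

$$h_i=\frac m{B_i(1-w_i)}.$$

We have $\eta_i\ge h_i$ when $w_i>0$. Substituting into (8) gives (2), integrated over $\{m>0\}$. Step 4 shows that this set is an interval $(1,k^*)$, which completes (1) and (2).

**Step 4: monotonicity.** Fix a typical $k$ with $m(k)>0$, and any $k'<k$. For each $i$ with $w_i(k)>0$, (7) and $\eta_i\ge h_i$ give

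$$t(k')-t(k)\ge h_i(k)\big(K_i(k)-K_i(k')\big).\tag{9}$$

The ratios $\rho_j=B_j(k')/B_j(k)$ are at least $1$ and have product $\gamma=k/k'$. Since $\sum_jw_j(k)=1$, some $j$ with $w_j(k)>0$ satisfies

$$\rho_j\le\gamma^{w_j}\le1-w_j+w_j\gamma.$$

For this $j$,

$$K_j(k)-K_j(k')=B_j(k)(k-k'\rho_j)\ge B_j(k)(1-w_j)(k-k').$$

So (9) yields

$$t(k')-t(k)\ge m(k)(k-k').\tag{10}$$

Inequality (10) is trivial when $m(k)=0$. Together with (5), it shows that (9) also holds for bidders with $w_i(k)=0$.

By (10), for each fixed $k'$ the chord slope $(t(k)-t(k'))/(k-k')$ has a nonnegative derivative in $k>k'$ almost everywhere. It is locally absolutely continuous, hence nondecreasing. So $t$ is convex, and $m$ is positive exactly on an interval $(1,k^*)$.

On that interval $K_i'>0$ almost everywhere and $t'=-h_iK_i'$. By (9), the chord slope $(t(k)-t(k'))/(K_i(k)-K_i(k'))$ is likewise nondecreasing in $k$. So $t$ is a convex function of $K_i$, and $h_i$ is nonincreasing in $k$ outside a null set.

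**Step 5: proof of (3).** Take independent random variables $\bar X_i\in[t_0,T]$ with

$$\Pr[\bar X_i>t(k)]=\min\{1,u_i/h_i(k)\}\quad\text{for almost every }k\in(1,k^*).$$

They exist by Step 4. We claim that

$$U_i(t)\le u_i+\mathbb E(\bar X_i-t)^+\quad\text{for all }t\ge0.\tag{11}$$

For $t\ge T$, this follows from (6) as $k\downarrow1$. On the initial interval of levels where $h_i\ge u_i$, the right side at $t(k)$ equals $u_i+u_i\int_1^km/h_i=u_iK_i(k)$, so (6) applies again. At all lower prices the right side has slope $-1$, while $U_i$ has slope at least $-1$. This proves (11).

Types are independent, so Lemma 2 gives $\mathrm{OPT}\le\mathbb E\max_iX_i$ for independent $X_i$ with $\mathbb E(X_i-t)^+=U_i(t)$. For any $Y\ge0$ independent of $X_i$ and $\bar X_i$, (11) gives

$$\mathbb E\max\{Y,X_i\}=\mathbb E[Y+U_i(Y)]\le u_i+\mathbb E\max\{Y,\bar X_i\}.$$

Replacing the variables one at a time,

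$$\mathrm{OPT}\le u+\mathbb E\max_i\bar X_i=u+t_0+\int_1^{k^*}m\Big[1-\prod_i(1-u_i/h_i)^+\Big]dk.$$

Since $1/h_i\le(1-w_i)/m$, this implies (3). ∎

## C Proof of Lemma 4

Sort $a_1\ge a_2\ge\cdots$, padding with zeros so that $n\ge3$. Convexity will reduce the lemma to six evaluations.

### C.1 A convex function

For $d\le1$ and $z\ge0$, define

$$\Phi(d;z)=\sup_{m>0}\,m\Big[d-\prod_i(1-z_i/m)^+\Big].$$

This function is nonnegative, vanishes for $d\le0$, and is convex and nondecreasing in $d$. In $z$ it is symmetric, nondecreasing and positively homogeneous.

It is also convex in $z$. Indeed, $\{z:\Phi\le1\}$ is the intersection, over $m$ with $d>1/m$, of the sets $\{z:\prod_i(1-z_i/m)^+\ge d-1/m\}$. These sets are convex by log-concavity, and a nonnegative homogeneous function with a convex unit sublevel set is convex. Consequently $\Phi(d;z)\le\Phi(d;z')$ whenever $z'$ majorizes $z$.

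We need two explicit formulas for $d\in[0,1]$, both obtained by maximizing over $m$. For $\alpha\ge\beta\ge0$ with $\alpha>0$,

$$\Phi(d;\alpha,\beta)=\begin{cases}\alpha d,&d\le1-\beta/\alpha,\\ \alpha+\beta-2\sqrt{\alpha\beta(1-d)},&d\ge1-\beta/\alpha.\end{cases}\tag{12}$$

For $M=(5,3,3)/11$,

$$\Phi(d;M)=\begin{cases}5d/11,&d\le0.16,\\ (1-3\rho)(11-45\rho)/11,&d\ge0.16,\end{cases}\tag{13}$$

where $\rho=1/(11m)\in[0,1/5]$ solves $1-39\rho^2+90\rho^3=d$.

### C.2 Three choices of multipliers

Call $\sum_iy_ia_i$ the *charge*. Each of the following choices satisfies (4).

**Choice A.** Take all $y_i=0$. The charge is $0$, and $\Lambda(x)=\Phi(D(x);a)$.

**Choice B.** Take $y_1=y_2=0.09$, and $y_i=0.25$ otherwise. The charge is $0.09+0.16(1-a_1-a_2)$. Because $(0.5w-0.2)^2\ge0$, we have $0.09w/(1-w)\ge0.25w-0.04$. Hence $\sum_iy_iw_i/(1-w_i)\ge0.17$, and we may take

$$\Lambda(x)=\Phi(D(x)-0.17x;\,a).$$

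**Choice C.** Take $y_1=0$, and $y_i=2/7$ otherwise. The charge is $\frac27(1-a_1)$. With $\tau=1-w_1$, the left side of (4) is at most

$$m\big(D(x)-\tfrac27x\tau\big)-(m-a_1\tau)^+\prod_{i\ge2}(1-a_i/m)^+.$$

For fixed $m$, this is affine in $\tau$ on each side of $m/a_1$. Its maximum over $[0,1]$ is therefore at $\tau=0$, $\tau=1$ or $\tau=m/a_1$. So we may take

$$\Lambda(x)=\max\Big\{\Phi(D(x);a_2,\dots,a_n),\ \ \Phi\big(D(x)-\tfrac27x;a\big),\ \ a_1\max_{0\le\tau\le1}\tau\big(D(x)-\tfrac27x\tau\big)\Big\}.$$

In every case $\Lambda$ is convex in $x$ and vanishes for $x\le0.3$. Bounding it by its linear interpolant gives

$$\int_0^1\Lambda(x)\,\frac{dx}{x^2}\le\sum_{j=4}^{10}\omega_j\Lambda(j/10),$$

where $\omega_j=10\ln\frac{j^2}{j^2-1}$ for $j\le9$, and $\omega_{10}=10\ln\frac{10}9-1$.

Call this sum plus the charge the *score*. Each score is convex in $a$. It suffices to show that, for every $a$, some score is at most $3/7=0.42857\ldots$

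### C.3 Six evaluations

Let $P_1=(1,0,0)$, $P_2=(\frac12,\frac12,0)$, $P_3=(\frac13,\frac13,\frac13)$ and $Q=(\frac7{12},\frac5{12},0)$. The table lists $\Lambda(x)$, computed from (12) and (13). Every entry is rounded up. The row for B at $M$ uses the larger charge $0.09+0.16/3$, so that it also covers $P_3$.

| $x$ | .4 | .5 | .6 | .7 | .8 | .9 | 1 | Charge | Score |
|---|---|---|---|---|---|---|---|---|---|
| Weight $\omega$ | .6454 | .4083 | .2818 | .2062 | .1575 | .1243 | .0537 | | |
| A at $M$ | .065 | .134 | .214 | .310 | .427 | .588 | 1 | 0 | .415 |
| B at $M$ | .035 | .092 | .156 | .229 | .315 | .418 | .552 | .1434 | .426 |
| B at $Q$ | .044 | .118 | .191 | .271 | .360 | .464 | .594 | .09 | .423 |
| C at $P_1$ | .045 | .143 | .258 | .372 | .486 | .600 | .715 | 0 | .427 |
| C at $Q$ | .060 | .120 | .179 | .239 | .298 | .377 | .473 | .1191 | .426 |
| C at $M$ | .041 | .085 | .134 | .189 | .254 | .340 | .546 | .1559 | .406 |

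All six scores are below $3/7$.

### C.4 Covering all share vectors

Put $R=1-a_1-a_2$.

*Suppose $a_2\ge R$.* Merging coordinates $3,\dots,n$ leaves each charge unchanged and cannot lower any $\Lambda$. So we may take $a=(a_1,a_2,R)$, which lies in the triangle $P_1P_2P_3$. The point $Q$ is on the edge $P_1P_2$, and $M$ is on the edge $P_1P_3$. The segment $QM$ cuts the triangle into two parts.

- On the triangle $P_1QM$, Choice C works by convexity.
- On the quadrilateral $QP_2P_3M$, Choice B works by convexity. The vertex $P_2$ is majorized by $Q$ and has the same charge. The vertex $P_3$ is majorized by $M$ and has the charge used in the table.

*Suppose $a_2<R$.* Then $a_2<(1-a_1)/2$, so $(a_2,\dots,a_n)$ is majorized by $\big(\frac{1-a_1}2,\frac{1-a_1}2\big)$.

- If $a_1\ge5/11$, making this replacement cannot lower the score of Choice C. It yields a point of the segment $P_1M$, where Choice C works.
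- If $a_1<5/11$, then $a_1+a_2<(1+a_1)/2<8/11$. So $M$ majorizes $a$, and Choice A works. ∎
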